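# Nowhere-zero 3-flows in Cayley graphs on solvable groups of order not divisible by 8 and on groups with a normal 2-complement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Tutte's 3-flow conjecture for Cayley graphs on every solvable group of order not divisible by 8, and on every group with a normal 2-complement. The first statement removes the square-free hypothesis on the odd part of the order from a theorem of Ahanjideh and Kovács. The second covers all supersolvable groups and all groups with a cyclic Sylow 2-subgroup. We also determine which 5-valent Cayley multigraphs on these groups have no nowhere-zero 3-flow.

## 1. Introduction

All groups and graphs are finite. Tutte's 3-flow conjecture states that every 4-edge-connected graph has a nowhere-zero 3-flow. It is known for 6-edge-connected graphs [3]. For Cayley graphs, it says that every Cayley graph of valency at least 4 has a nowhere-zero 3-flow. The strongest previous results, which extend the abelian case [5], establish this for the following groups:

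* groups whose Sylow 2-subgroup is a direct factor (Nánásiová and Škoviera [4]);
* supersolvable groups with a noncyclic Sylow 2-subgroup, and groups whose derived subgroup has square-free order (J. Zhang and S. Zhou [8]);
* groups of order $p^2q$ [6] or $8p$ [7], where $p,q$ are primes;
* solvable groups of order $2n$ with $n$ square-free (Ahanjideh and Kovács [1]);
* groups of order $p^2n$, with $p$ an odd prime and $n$ square-free and prime to $p$, that have a cyclic subgroup of order $p^2$ or $n$ (Ahanjideh and Kovács [2]).

Let $O(G)$ be the largest normal subgroup of $G$ of odd order. Our theorem places no restriction on $O(G)$ or on the action of $G$ on it.

**Theorem 1.** *Let $G$ be a solvable group such that $G/O(G)$ is a 2-group or is isomorphic to $A_4$. Then every Cayley graph on $G$ of valency at least 4 has a nowhere-zero 3-flow.*

**Corollary 2.** *Every Cayley graph on $G$ of valency at least 4 has a nowhere-zero 3-flow in each of the following cases:*

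1. *$G$ is solvable and $8\nmid |G|$;*
2. *$G$ has a normal 2-complement;*
3. *$G$ is supersolvable;*
4. *$G$ has a cyclic Sylow 2-subgroup.*

Part 1 contains the main theorems of [1] and [2]. Part 3 settles the supersolvable case left open in [8]. Theorem 1 covers all the groups listed above except some of order 24 or 56. We do not settle the case of arbitrary solvable groups.

We deduce Theorem 1 from a result on multigraphs. A *connection multiset* $X$ is an inverse-closed multiset of nonidentity elements. The multigraph $\operatorname{Cay}(G,X)$ joins $g$ to $gs$ for $s\in X$, with multiplicity. Call $(G,X)$ *exceptional* if $G/O(G)\cong A_4$ and $X=\{x,b,b,b^{-1},b^{-1}\}$ with $|x|=2$ and $|b|=3$.

**Theorem 3.** *Let $G$ be as in Theorem 1, and let $X$ be a generating connection multiset of size 5. Then $\operatorname{Cay}(G,X)$ has a nowhere-zero 3-flow if and only if $(G,X)$ is not exceptional.*

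The exception with $G=A_4$ was found in [1].

As in [4, 8], we use induction through a minimal normal subgroup $N$, and closed ladders play a role. The hard case is when $N$ meets $X$. The new tool is Lemma 7. It lifts a flow with zeros from a cubic quotient, then removes the zeros by reversing edges along affine hyperplanes of $N$. Each hyperplane is used only over a short walk, so the dimension of $N$ does not matter. The results of [1, 2] are not used.

## 2. Preliminaries

An *edge function* $f$ assigns an element of $\mathbb Z_3$ to each directed edge, with opposite values on the two directions. Its *outflow* at a vertex is the sum of its values on the edges leaving that vertex. It is a *circulation* if all outflows vanish. From now on, a *flow* means a nowhere-zero circulation. By Tutte's theorem, a graph has a flow if and only if it has a nowhere-zero 3-flow.

We use the following standard facts.

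* Graphs with all degrees even have flows, as do regular bipartite graphs of degree at least 2.
* A cubic graph has a flow only if it is bipartite.
* Having a flow is preserved by edge-disjoint unions, subdivisions, contractions and passing to covers. In particular, if $N\trianglelefteq G$ and $X\cap N=\emptyset$, flows of $\operatorname{Cay}(G/N,X/N)$ lift to $\operatorname{Cay}(G,X)$.

We also use the **central involution theorem** [4, Theorem 3.3]: *a Cayley multigraph of valency at least 4 whose connection multiset contains a central involution has a flow.*

A function $s$ from the vertices of a cycle to $\mathbb Z_3$ is *alternating* if its nonzero values, if any, alternate between $1$ and $-1$ around the cycle.

**Lemma 4.** *If $s$ is alternating, the cycle has a nowhere-zero edge function with outflow $-s$.*

*Proof.* Orient the cycle. Give each edge the last nonzero value of $s$ preceding it, or the value 1 if $s=0$. At a vertex where $s=\delta\ne0$, the outflow is $2\delta=-\delta$. Elsewhere it is 0. ∎

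**Lemma 5.** *Suppose that all degrees of a graph are odd, and that its vertices are partitioned into pairs. If there are edge-disjoint cycles, one through each pair, then the graph has a flow.*

*Proof.* Delete the edges of the cycles and identify each pair. All degrees are now even, so the resulting graph has a flow. In the original graph this gives opposite outflows at the two vertices of each pair. Cancel them by Lemma 4. ∎

A *line* in a vector space is a 1-dimensional subspace. A *reflection* of a 2-dimensional space of odd characteristic is a linear map with eigenvalues $1$ and $-1$.

**Lemma 6.** *Let $U$ be a subspace of a finite $\mathbb F_p$-space $N$. Let $S\subseteq N\setminus U$ be a set whose image in $N/U$ lies on at most $p$ lines. Then some linear functional vanishes on $U$ and at no element of $S$.*

*Proof.* The dual of $N/U$ is not a union of at most $p$ hyperplanes, since these have index $p$ and all contain 0. ∎

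**Coordinates on $A_4$.** Let $A_4=\langle x,b\rangle$ with $|x|=2$ and $|b|=3$. Put $x_i=b^ixb^{-i}$ and $V=\{1,x_0,x_1,x_2\}$. Write $(r,i)$ for $rb^i$, where $r\in V$ and $i\in\{0,1,2\}$, and call $i$ its *level*. Then
$$(r,i)b=(r,i+1),\qquad (r,i)x=(rx_i,i),$$
with levels read modulo 3. Let $\chi:V\to\{\pm1\}$ be the character with $\chi(x_0)=\chi(x_1)=-1$.

## 3. Threads

In Sections 3 and 4, $N$ is an elementary abelian normal $p$-subgroup of $G$, with $p$ odd, and
$$\Gamma=\operatorname{Cay}(G,X),\qquad X=\{a,a^{-1}\}\cup Y,\qquad a\in N,\quad Y\cap N=\emptyset,\quad |Y|=3.$$
Put $K=G/N$ and $\Delta=\operatorname{Cay}(K,Y)$, using the same letters for elements of $Y$ and their images in quotients. The $Y$-edges of $\Gamma$ form a cover of the cubic graph $\Delta$. By left multiplication, $N$ acts regularly on the vertices over any vertex of $\Delta$, and on the edges over any edge.

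Write $N$ additively, as an $\mathbb F_pK$-module under conjugation. For $g\in K$, call the vector $ga$ the *direction* of $g$. The $a$-edges over $g$ form cycles of length $p$, called *$a$-cycles*. Their vertex sets are the orbits of $\langle ga\rangle$. By Lemma 4, $\Gamma$ has a flow if the following holds:

> $(*)$ There is a nowhere-zero edge function on the $Y$-edges of $\Gamma$ whose outflow is alternating on every $a$-cycle.

For the rest of this section, suppose that $\Delta$ is simple. A *thread* is a non-backtracking walk of positive length in $\Delta$, together with a linear functional on $N$ that is nonzero on the directions of all vertices of the walk.

Let $f$ be a circulation on $\Delta$ whose zero edges form a matching $Z$. Call the vertices covered by $Z$ *special*, and the others *ordinary*. The three edges leaving an ordinary vertex have equal values. Those leaving a special vertex have values $0,1,-1$.

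**Lemma 7.** *Suppose that a family of threads satisfies the following conditions, where occurrences are counted over the whole family.*

* **(T1)** *Each ordinary vertex either does not occur, or occurs exactly once as an interior vertex and exactly once as an end.*
* **(T2)** *Each special vertex occurs exactly once. Each $uv\in Z$ lies in a segment $(s,u,v,t)$ of a thread, with $f(u,s)=-f(v,t)$.*
* **(T3)** *The functional $\lambda$ of the thread through $uv\in Z$ satisfies $\lambda(ua)=\pm\lambda(va)$.*
* **(T4)** *If an edge $st$ is traversed twice, the functionals of the two traversals have the same kernel on $\langle sa,ta\rangle$.*

*Then $\Gamma$ has a flow.*

*Proof.* For each thread, with functional $\lambda$, choose one orbit of $\ker\lambda$ on the set of lifts of its walk. Mark all edges of these lifts. At each position of the walk, the chosen lifts meet each $a$-cycle over that vertex exactly once.

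By (T1) and (T2), no edge is traversed more than twice, and an edge $st$ traversed twice has ordinary ends. For such an edge, let $U=\langle sa,ta\rangle$, and let $U_0$ be the common kernel in (T4). It has index $p$ in $U$ and contains neither $sa$ nor $ta$. In each $U$-orbit of edges over $st$, each traversal has marked one $U_0$-orbit. If these two orbits coincide, mark one further $U_0$-orbit. Now every $a$-cycle over $s$ or $t$ meets exactly two marked edges over $st$.

On edges not over $Z$, take the lift of $f$ and change its sign on the marked edges. We check $(*)$, defining the values over $Z$ along the way.

Let $g$ be ordinary, with value $\delta$ on its three outgoing edges. Each marked edge changes the outflow at a vertex over $g$ by $-2\delta=\delta$. If $g$ occurs in no thread, all outflows over $g$ are zero. Otherwise, consider an $a$-cycle over $g$. The interior occurrence of $g$ gives two marked edges at one vertex $y$ of this cycle. Exactly one further marked edge meets the cycle, say at $z$. If $z=y$, all outflows on the cycle are zero. If $z\neq y$, the only nonzero outflows are $-\delta$ at $y$ and $\delta$ at $z$. In both cases the outflow is alternating.

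Now let $(s,u,v,t)$ be as in (T2), with functional $\lambda$, and put $\delta=f(v,t)$. Label the edges over $uv$ by $\theta\in\{0,\dots,p-1\}$, so that the marked edges have label 0 and translation by $n\in N$ adds $\lambda(n)$ modulo $p$. Give an edge with label $\theta$ the value $\delta(-1)^\theta$, directed from the side of $u$ to the side of $v$.

At the end of this edge over $u$, the outflow is $3\delta=0$ if $\theta=0$. Otherwise it is $\delta(-1)^\theta$, because the other two $Y$-edges cancel. By (T3), an $a$-cycle over $u$ meets the labels in the cyclic order $0,1,\dots,p-1$ or its reverse. Since $p-1$ is even, the outflow is alternating. The same argument applies over $v$, with $-\delta$ in place of $\delta$. ∎

**Using a quotient.** We always apply Lemma 7 through a quotient $\bar K=K/L$ for which $\bar\Delta=\operatorname{Cay}(\bar K,Y)$ is simple and cubic. We lift a circulation from $\bar\Delta$ to $\Delta$, and specify a few walks in $\Delta$ whose images satisfy (T1) and (T2) in $\bar\Delta$. Their left translates by $L$ then satisfy (T1) and (T2) in $\Delta$.

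Unless stated otherwise, if $W$ has functional $\lambda$, its translate $hW$ receives $\lambda\circ h^{-1}$. It then suffices to check (T3) and (T4) on one edge over each relevant edge of $\bar\Delta$.

## 4. Constructions

Fix an involution $x\in Y$ and put
$$P=\langle a,xa\rangle\le N.$$
The directions at the ends of the edge $\{g,gx\}$ span $gP$. If $\dim P=1$, then $xa=\pm a$, and (T3) and (T4) hold automatically on $x$-edges.

If $\dim P=2$, then $x$ acts on $P$ as a reflection. We call $\langle a+xa\rangle$ and $\langle a-xa\rangle$ the *eigenlines of $P$*. Neither contains $a$ or $xa$. If $\ker\lambda\cap P$ is an eigenline, then $\lambda(xa)=\pm\lambda(a)\neq0$.

### 4.1. Ladder quotients

Call $\bar K=K/L$ a *ladder quotient* if $\bar\Delta$ is connected, simple, cubic and nonbipartite, and one of the following holds:

* **(C)** $x$ is central in $\bar K$;
* **(D)** $Y=\{x,b,b^{-1}\}$ and $xbx=b^{-1}$ in $\bar K$.

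Then $\bar\Delta$ is a prism or a Möbius ladder whose rungs are the $x$-edges. Given $w\in Y\setminus\{x\}$, label its rails $u_0,\dots,u_n$ and $v_0,\dots,v_n$ so that
$$u_0=1,\quad u_1=w,\quad v_i=u_ix,\quad \{u_n,v_n\}=\{u_0,v_0\},$$
where $n\ge2$ is the number of rungs. Since $\bar\Delta$ is nonbipartite, either $n$ is odd and $u_n=u_0$, or $n$ is even and $u_n=v_0$. In both cases the following is a circulation:
$$f(u_i,u_{i+1})=(-1)^i,\qquad f(v_i,v_{i+1})=-(-1)^i\qquad(0\le i<n),$$
$$f(u_i,v_i)=(-1)^i\quad(0<i<n),\qquad f(u_0,v_0)=0.$$

Put $w_*=w$ in case (C) and $w_*=w^{-1}$ in case (D). The walk
$$W=(xw_*x,\ xw_*,\ x,\ 1,\ w,\ wx)$$
has image $(u_1,v_1,v_0,u_0,u_1,v_1)$, which satisfies (T1) and (T2). The only repeated edge of the image is $u_1v_1$. The last edge of $W$ is the first edge of $gW$, where $g=wxw_*^{-1}x\in L$. So $\Gamma$ has a flow if some functional $\lambda$ satisfies:

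> **(S)** $\lambda$ is nonzero on the directions of $W$, $\lambda(xa)=\pm\lambda(a)$, and $\lambda$ and $\lambda\circ g^{-1}$ have the same kernel on $wP$.

**Lemma 8.** *If there is a ladder quotient and $\dim P=1$, then $\Gamma$ has a flow.*

*Proof.* The directions of $W$ lie on at most three lines. Lemma 6 gives a functional satisfying (S). ∎

**Lemma 9.** *Suppose there is a ladder quotient of type (C), and let $w\in Y\setminus\{x\}$. If $\Gamma$ has no flow, then $\dim P=2$, $wP=P$, and $w$ is not scalar on $P$.*

*Proof.* By Lemma 8 we may assume $\dim P=2$. Put $P'=wP$ and $x'=wxw^{-1}$, so that $g=x'x$. The element $x'$ acts on $P'$ as a reflection. Let $e_1,e_2$ be a basis of eigenvectors. The directions of $W$ are
$$a,\quad xa,\quad wa,\quad x'wa,\quad xwa,\quad xx'wa.$$

Condition (S) holds if $\lambda\circ x=\pm\lambda$, $\lambda(a)\ne0$ and $\ker\lambda\cap P'=\langle e_1\rangle$. Indeed, $\lambda$ is then nonzero on all six directions, and $\lambda\circ g^{-1}=\pm\lambda\circ x'$.

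We seek such a functional in the form $\mu\circ\pi$, where $\pi=1+x$ or $\pi=1-x$. Note that $\pi a\neq0$. By Lemma 6, it suffices to arrange that
$$\pi a,\ \pi e_2\notin\langle\pi e_1\rangle. \tag{1}$$

If one of the two maps $\pi$ is injective on $P'$, then (1) holds after possibly interchanging $e_1$ and $e_2$. Otherwise $P'$ contains eigenvectors of $x$ for both eigenvalues, so $x$ acts on $P'$ as a reflection. If $x$ and $x'$ share an eigenline in $P'$, take it to be $\langle e_1\rangle$ and choose $\pi$ with $\pi e_1=0$. Again (1) holds.

It remains to treat the case where $x$ and $x'$ act on $P'$ as reflections with no common eigenline. If $P'=P$, then $w$ is not scalar on $P$, which is the stated conclusion. So assume $P'\ne P$. We construct a flow.

The group $D=\langle x,x'\rangle$ is not transitive on the lines of $P'$. To see this, consider the quadratic form $q(e)=\det(e,ge)$ on $P'$. It is nonzero because $g$ is not scalar on $P'$. It is $D$-invariant, since for $h\in\{x,x'\}$ we have
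$$q(he)=-\det(e,g^{-1}e)=q(e).$$
Transitivity would force $q$ to be anisotropic, with all nonzero values in one square class. But an anisotropic binary form over $\mathbb F_p$ represents every nonzero element.

We can therefore choose a line $k\subset P'$ containing no vector of the $D$-orbit of $wa$. Let $h\in\langle g\rangle$ and put $k'=h^{-1}k$. The space $P\cap P'$ is $x$-invariant, so it is zero or an eigenline of $P$. If $k'\subset P$, put $E=k'$. Otherwise let $E$ be an eigenline of $P$ not contained in $P'$. In both cases
$$(E+k')\cap P=E,\qquad (E+k')\cap P'=k'.$$
By Lemma 6, some functional $\lambda_h$ has kernel $E$ on $P$ and kernel $k'$ on $P'$. It is nonzero on all directions of $W$ and satisfies (T3).

Give $hW$ the functional $\lambda_h\circ h^{-1}$. All these functionals have kernel $k$ on $P'$. The directions of the edge shared by $hW$ and $hgW$ span $hP'=P'$, so (T4) holds. Translate this family by representatives of the left cosets of $\langle g\rangle$ in $L$, and apply Lemma 7. ∎

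**Lemma 10.** *Suppose there is a ladder quotient of type (D). If $p\ge5$, $b$ has odd order in $K$, $\dim P=2$ and $bP\ne P$, then $\Gamma$ has a flow.*

*Proof.* Take $w=b$ in the labelling above. Here $n\ge3$. Instead of $W$, use the walks
$$T=(xb^{-1},x,1,b,b^2,b^2x),\qquad F=(b^2,b^2x,b^2xb,b^2xbx).$$
Their images are $(v_1,v_0,u_0,u_1,u_2,v_2)$ and $(u_2,v_2,v_1,u_1)$. These satisfy (T1) and (T2), and only $u_2v_2$ is traversed twice.

Let $S(b)$ be the list
$$a,\quad ba,\quad xb^{-1}a,\quad b^2a,\quad b^2xa,$$
with a sixth entry $b^2xe$ if some $e\in\{ba,bxa\}$ lies in $P$. There is at most one such $e$, since $bP\ne P$.

It suffices to find a functional $\lambda$ that vanishes on an eigenline of $P$ and on no entry of $S(b)$. Indeed, use $\lambda$ on $T$. The line $k=\ker\lambda\cap b^2P$ contains no direction of $F$, by the definition of the sixth entry. Modulo $k$, the directions of $F$ lie on at most three lines. Lemma 6 then gives a functional for $F$ with kernel $k$ on $b^2P$, and Lemma 7 applies.

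Since $p\ge5$, Lemma 6 provides $\lambda$ if both of the following hold:

* (i) some eigenline $E$ of $P$ contains no entry of $S(b)$;
* (ii) $S(b)$ has only five entries, or two of its entries lie in $P$.

We may replace $b$ by $b^{-1}$ throughout, so it suffices to prove (i) and (ii) for one of them. As $b$ has odd order, $b^2P\ne P$.

*Case 1: neither $ba$ nor $b^{-1}a$ lies on an eigenline of $P$.* The first three entries avoid both eigenlines. The others lie in $b^2P$, which contains at most one eigenline. Thus (i) holds for $b$, and likewise for $b^{-1}$.

If (ii) fails for both, then $bxa\in P$ and $b^{-1}xa\in P$. Hence $xa$ and $bxa$ both lie on the line $P\cap bP$, so this line is $b$-invariant. But then the entries $a$ and $b^2xa$ both lie in $P$, a contradiction.

*Case 2: after possibly inverting $b$, the vector $ba$ spans an eigenline of $P$.* Let $E$ be the other eigenline. Since $P=\langle a,ba\rangle$ is not $b$-invariant, neither $b^{-1}a$ nor $b^2a$ lies in $P$. Condition (ii) holds for both $b$ and $b^{-1}$, because $a,ba,xba\in P$.

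If $E$ contains no entry of $S(b)$, we are done. Otherwise it contains $b^2xa$ or $b^2xba=\pm b^3a$. Then $E=P\cap b^2P$, so $P\cap b^{-2}P=b^{-2}E$ is $\langle xa\rangle$ or $\langle ba\rangle$. Every entry of $S(b^{-1})$ in $P$ therefore lies on $\langle a\rangle$, $\langle xa\rangle$ or $\langle ba\rangle$. Thus (i) holds for $b^{-1}$. ∎

### 4.2. The quotient $A_4$

**Lemma 11.** *If $Y=\{x,b,b^{-1}\}$ generates $K$, $K/O(K)\cong A_4$ and $p\ge5$, then $\Gamma$ has a flow.*

*Proof.* Take $L=O(K)$ and use the coordinates of Section 2. Give all edges leaving $(r,0)$ the value $\chi(r)$, and all edges leaving $(r,1)$ the value $-\chi(r)$. Give the two $x$-edges of level 2 the value 0. This defines a circulation on $\bar\Delta$. Use the following walks.

| Walk | Image in $A_4$ |
|---|---|
| $F=(xbx,xb,x,1,b,bx)$ | $(x_2,1),(x_0,1),(x_0,0),(1,0),(1,1),(x_1,1)$ |
| $T=(b,bx,bxb,bxbx,bxbxb)$ | $(1,1),(x_1,1),(x_1,2),(x_0,2),(x_0,0)$ |
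| $xT$ | $(x_0,1),(x_2,1),(x_2,2),(1,2),(1,0)$ |

Condition (T1) can be read from the table. In (T2), the pair $(f(u,s),f(v,t))$ is $(-1,1)$ for $T$ and $(1,-1)$ for $xT$. The edges traversed twice are the images of $\{b,bx\}$ and $\{xb,xbx\}$.

If $\dim P=1$, the directions of each walk lie on at most three lines, and Lemmas 6 and 7 finish the proof. Assume $\dim P=2$.

The element $x$ cannot act as a reflection on both $bP$ and $b^{-1}P$. Otherwise $x$, $b^{-1}xb$ and $bxb^{-1}$ would all preserve $P$ with determinant $-1$, whereas their product lies in $O(K)$ and has odd order. After possibly inverting $b$, we may therefore assume that
$$x\text{ does not restrict to a reflection of }bP. \tag{2}$$
In particular, $bP\neq P$.

Some eigenline $E_0$ of $P$ neither lies in $b^{-1}P$ nor contains $xba$. Otherwise one eigenline would be $P\cap b^{-1}P$ and the other would contain $xba$. Then $ba\in P$, so $a$ would lie on the eigenline $P\cap b^{-1}P$, which is impossible.

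Put $h=bxb$, $E=hE_0$ and $c=hxba$. The directions of $T$ are $ba,bxa,ha,hxa,c$. Since $h^{-1}bP=b^{-1}P$, we have $hP\ne bP$, $E\not\subset bP$ and $c\notin E$. Choose a line $k\subset bP$ such that
$$ba\notin k,\qquad bxa\notin k,\qquad k\not\subset P,\qquad k\not\subset hP,\qquad c\notin E+k.$$
This is possible because each condition excludes at most one of the $p+1\ge6$ lines of $bP$.

The space $E+k$ meets $bP$ in $k$ and $hP$ in $E$. By Lemma 6, some $\lambda$ vanishes on $E+k$ but on none of $ba,ha,c$. Use $\lambda$ on $T$ and $\lambda\circ x$ on $xT$. These are threads satisfying (T3).

The space $U=k+xk$ is $x$-invariant and has dimension at most 2. If $a\in U$, then $U=P$, contrary to $k\not\subset P$. If $ba\in U$, then $U=bP$ and $xk\ne k$, contrary to (2). Hence $U$ contains none of $a,xa,ba,xba$. By Lemma 6, some $\mu$ vanishes on $U$ and on none of these four vectors. Its kernels on $bP$ and $xbP$ are $k$ and $xk$. Thus $\mu$ makes $F$ a thread, and (T4) holds. Apply Lemma 7. ∎

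### 4.3. The prime 3

**Lemma 12.** *If $p=3$, $Y=\{x,b,b^{-1}\}$, and $b$ has odd order $m$ in $K$, then $\Gamma$ has a flow.*

*Proof.* Call $j\ge2$ *admissible* if there is a functional $\lambda$ for which the numbers $s_i=\lambda(b^ia)$ satisfy
$$s_0,\dots,s_{j+1}\ne0,\qquad s_0=s_1,\qquad s_j=s_{j+1}.$$
We first show that $m$ is a sum of admissible numbers. Note that $m\geq3$.

Let $M(t)$ be the monic polynomial of least degree with $M(b)a=0$. It divides $t^m-1$. Every sequence satisfying the linear recurrence with characteristic polynomial $M$, or a divisor of $M$, has the form $(\lambda(b^ia))$. If $\deg M\ge5$ or $M(1)=0$, we can take $s_0=\dots=s_4=1$. Then 2 and 3 are admissible, which suffices.

Otherwise $M$ has an irreducible factor of degree at most 4 whose roots have odd order greater than 1. This order divides $m$ and one of $2,8,26,80$, so it is 5 or 13. Up to taking reciprocals, the factor appears in the following table.

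| Factor | Order of roots | Segment of a solution | Admissible numbers |
|---|---|---|---|
| $t^4+t^3+t^2+t+1$ | 5 | $1,1,-1,1,1,1,1$ | 5 |
| $t^3-t-1$ | 13 | $1,1,1,-1,-1$ | 2, 3 |
| $t^3-t^2-t-1$ | 13 | $1,1,-1,1,1,1$ | 3, 4 |

The last column is obtained from consecutive subsegments. For a reciprocal polynomial, reverse the segment. Since $13=2+2+3+3+3=3+3+3+4$, the claim follows.

Partition the vertices of each $b$-cycle of $\Delta$ into paths $(gb,\dots,gb^j)$ with $j$ admissible. Give such a path the functional $\lambda\circ g^{-1}$, where $\lambda$ witnesses admissibility. Its kernel has three orbits on the lifts of the path. Over each edge of the path, mark the edges from one of these orbits, using different orbits for consecutive edges.

Let $st$ be a $b$-edge from the end of one path to the start of the next, which may be the same path. Each of the two functionals takes equal nonzero values on $sa$ and $ta$. Both therefore have kernel $U_0=\langle sa-ta\rangle$ on $U=\langle sa,ta\rangle$. Each $U$-orbit of edges over $st$ consists of three $U_0$-orbits. One of these meets the marked edges over the preceding edge, and one meets those over the following edge. Mark a $U_0$-orbit different from both.

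Every $a$-triangle now meets exactly one marked incoming $b$-edge and exactly one marked outgoing $b$-edge, at different vertices. Give the $b$-edges, directed forwards, the value $-1$ if marked and $1$ otherwise. The outflows on each $a$-triangle are $0,1,-1$ in some order.

Finally, give the $x$-edges any $N$-invariant nonzero values. This adds a constant to the outflows on each $a$-triangle, so they are still $0,1,-1$ in some order. Thus $(*)$ holds. ∎

## 5. A minimal normal subgroup meeting the connection multiset

**Proposition 13.** *Let $G$ and $X$ be as in Theorem 3. If $X$ meets a minimal normal subgroup $N$ of odd order, then $\Gamma=\operatorname{Cay}(G,X)$ has a flow.*

*Proof.* The subgroup $N$ is an elementary abelian $p$-group and an irreducible module for $K=G/N$. Also $K/O(K)\cong G/O(G)$. Since $|X|$ is odd, $X$ contains an involution.

Suppose first that $X=\{x,a,a^{-1},b,b^{-1}\}$ with $a,b\in N$. Then $G=N\langle x\rangle$, so $|N|=p$. Hence $\Gamma$ is the Cartesian product $\Lambda\,\square\,K_2$, where $\Lambda$ is an edge-disjoint union of two Hamilton cycles of length $p$. Choose an alternating function $s_1$ on the first cycle that vanishes at exactly one vertex $u$. Choose $v\ne u$, and an alternating function $s_2$ on the second cycle with support $\{u,v\}$ and $s_2(v)=s_1(v)$. Then $s_1+s_2$ is nowhere zero. By Lemma 4, $\Lambda$ has a nowhere-zero edge function with nowhere-zero outflow. Use it on one copy of $\Lambda$, use its negative on the other, and cancel the outflows on the $x$-edges.

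We may now assume the setting of Section 3, with $Y$ generating $K$. If $\Delta$ is bipartite, its flow lifts and $(*)$ holds. So assume that $\Delta$ is nonbipartite. Then no homomorphism $K\to\{\pm1\}$ sends all of $Y$ to $-1$.

**Case 1: $Y$ consists of three involutions.** Since $A_4$ is not generated by involutions, $K/O(K)$ is a 2-group. All elements of $Y$ are nontrivial in it. Choose a quotient $\bar K$ of this 2-group of least order in which they remain nontrivial. By minimality, a central involution of $\bar K$ is the image of some $x\in Y$. The three images are distinct, because a Cayley graph generated by at most two involutions is bipartite. Thus $\bar K$ is a ladder quotient of type (C).

Write $Y=\{x,y,z\}$, and suppose that $\Gamma$ has no flow. Lemma 9, applied with $w=y$ and with $w=z$, shows that $\dim P=2$ and that $x,y,z$ all act on $P$ as reflections. The determinant on $P$ sends all of $Y$ to $-1$, a contradiction.

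**Case 2: $Y=\{x,b,b^{-1}\}$ and $K/O(K)\cong A_4$.** The image of $b$ in $A_4$ has order 3, so $b$ has odd order in $K$. Apply Lemma 11 or Lemma 12.

**Case 3: $Y=\{x,b,b^{-1}\}$ and $K/O(K)$ is a 2-group.** If this 2-group were noncyclic, $x$ and $b$ would form a basis of its Frattini quotient, and $\Delta$ would be bipartite. So it is cyclic. If it has order 2, then $b\in O(K)$, again because $\Delta$ is nonbipartite.

*Case 3a: $\dim P=1$ or $bP\ne P$.* If $|K/O(K)|\ge4$, then $K/O(K)$ is a ladder quotient of type (C), and Lemma 9 gives a flow.

Otherwise, choose a chief factor $O(K)/L$ of $K$. It is an irreducible module for $K/O(K)\cong\mathbb Z_2$, so it has odd prime order. Thus $K/L$ is cyclic or dihedral, and is a ladder quotient. In type (C), apply Lemma 9. In type (D), apply Lemma 8 if $\dim P=1$, Lemma 12 if $p=3$, and Lemma 10 otherwise.

*Case 3b: $\dim P=2$ and $bP=P$.* By irreducibility, $N=P$. The image of $K$ in $\mathrm{GL}_2(p)$ is nonabelian, since otherwise the eigenlines of $x$ would be invariant.

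Let $R$ be the image of $O(K)$. A subgroup of $\mathrm{GL}_2(p)$ of order divisible by $p$ either contains $\mathrm{SL}_2(p)$ or has a unique subgroup of order $p$. The first is impossible for $R$, which has odd order. The second would give a $K$-invariant line. Thus $p\nmid|R|$. Over $\overline{\mathbb F}_p$, the group $R$ is therefore completely reducible with constituents of odd degree, so it is diagonalizable.

The group $R$ is not scalar, because $K/O(K)$ is cyclic and the image of $K$ is nonabelian. Hence $R$ has exactly two common eigenlines over $\overline{\mathbb F}_p$, and $K$ permutes them. Let $\langle t\rangle$ be a Sylow 2-subgroup of $K$ containing $x$. As $K=O(K)\langle t\rangle$ has nonabelian image, $t$ interchanges the two lines. So $t^2$ is scalar. Since $x$ is not scalar, $x=t$, and consequently $b\in O(K)$.

In a suitable basis, $b$ is now diagonal and $x$ is antidiagonal. The image $\bar K=K/L$ of $K$ in $\mathrm{PGL}_2(p)$ is therefore dihedral of order $2n$, with $n\ge3$ odd. It is a ladder quotient of type (D), and $L$ acts by scalars.

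We check (S) with $w=b$. The kernel condition is automatic. Up to scalars, the directions of $W$ are $a,xa,ba,bxa$. So it suffices to find an eigenline of $P$ containing neither $ba$ nor $bxa$, and to take it as $\ker\lambda$. If there were none, $bxb^{-1}$ would interchange the two eigenlines of $x$. Then $x$ and $bxb^{-1}$ would be distinct commuting involutions in $\bar K$. This is impossible because $4\nmid|\bar K|$. ∎

## 6. Proofs of the main results

### Proof of Theorem 3

Suppose that $(G,X)$ is exceptional. Contracting the doubled $b$-triangles gives a connected cubic graph on which $G$ acts vertex-transitively. It is nonbipartite, since $G$ has no subgroup of index 2. Hence $\operatorname{Cay}(G,X)$ has no flow.

Now suppose that $(G,X)$ is not exceptional. We use induction on $|G|$.

**Case 1: $G$ is a 2-group.** Let $z$ be a central involution. If $z\in X$, apply the central involution theorem. Otherwise apply induction to $G/\langle z\rangle$ and lift the flow.

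**Case 2: $G=A_4$.** The multiset $X$ contains one or three involutions.

If it contains one, write $X=\{x,b,b^{-1},c,c^{-1}\}$ with $c\in bV$. Since $(G,X)$ is not exceptional, $bc^{-1}$ is an involution. The six pairs $\{g,gbc^{-1}\}$ lie on the edge-disjoint 4-cycles $(g,gb,gbc^{-1},gbc^{-1}b)$. Apply Lemma 5.

Suppose that $X$ contains three involutions. If two are equal, the involutions give a cubic bipartite spanning subgraph, and the remaining edges form cycles. So there is a flow. If they are distinct, each level induces a $K_4$. Pair $(r,0)$ with $(r,1)$ for $r\in\{1,x_0\}$, and with $(r,2)$ for $r\in\{x_1,x_2\}$. These four pairs lie on the four $b$-triangles. The remaining pairs $\{(1,2),(x_0,2)\}$ and $\{(x_1,1),(x_2,1)\}$ lie on triangles within their levels. Apply Lemma 5.

**Case 3: $O(G)\neq1$.** Choose a minimal normal subgroup $N$ of $G$ inside $O(G)$. By Proposition 13, we may assume $X\cap N=\emptyset$. By induction and lifting, we may assume that $(G/N,X/N)$ is exceptional. Thus
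$$X=\{x,b,b^{-1},c,c^{-1}\},\qquad Nb=Nc,\qquad b^3\in N,\qquad G/O(G)\cong A_4.$$
Label each vertex by its image $(r,i)$ in $A_4$.

Suppose that $b\neq c$. The subgraph induced by levels 0 and 1 is cubic, and the sign $(-1)^i\chi(r)$ shows that it is bipartite. So it has a flow. In the graph formed by the remaining edges, the vertices of levels 0 and 1 have degree 2. Suppressing them gives disjoint copies of
$$\operatorname{Cay}\bigl(H,\{x,n_1,n_1^{-1},n_2,n_2^{-1}\}\bigr),\qquad n_1=bc^{-1},\quad n_2=b^{-1}c,\quad H=\langle x,n_1,n_2\rangle.$$
Here $n_1,n_2\in N\setminus\{1\}$, so $H\le N\langle x\rangle$ is a proper subgroup of $G$ of twice odd order. By induction these copies have flows. Hence so does $\operatorname{Cay}(G,X)$.

Suppose that $b=c$. Since $(G,X)$ is not exceptional, $b$ has order $3p$, where $p$ is the prime dividing $|N|$. Each doubled $b$-cycle has a constant label $r$ and has $p$ vertices in each level. For $i\in\{0,1\}$, give the $x$-edge leaving a vertex labelled $(r,i)$ the value $(-1)^i\chi(r)$. These values sum to zero on each $b$-cycle.

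After the $b$-cycles are contracted, the $x$-edges of level 2 form a $p$-regular graph. It is bipartite, as shown by a character of $V$ sending $x_2$ to $-1$. Give these edges the values of a flow of that graph. The total outflow from each $b$-cycle is now zero, so the outflows can be cancelled by values in $\mathbb Z_3$ along that cycle. Every element of $\mathbb Z_3$ is a sum of two nonzero elements, so each of these values can be split between the two parallel edges. This gives a flow. ∎

### Proof of Theorem 1

The hypothesis passes to subgroups. Indeed, if $H\le G$, then $H/(H\cap O(G))$ is a 2-group, $\mathbb Z_3$ or $A_4$.

Let $X$ be a connection set with $|X|\ge4$. If $|X|$ is even, there is a flow. Otherwise $X$ contains an inverse-closed subset $X_0$ of size 5. Since $X_0$ has no repeated elements, Theorem 3 gives a flow on $\operatorname{Cay}(\langle X_0\rangle,X_0)$, and hence on every component of $\operatorname{Cay}(G,X_0)$. The remaining edges form a graph of even valency, which also has a flow. ∎

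### Proof of Corollary 2

For part 1, let $F$ be the Fitting subgroup of $\bar G=G/O(G)$. It is a 2-group of order at most 4, so it is abelian. Since $\bar G$ is solvable, $F$ is self-centralizing, and $\bar G/F$ embeds in $\operatorname{Aut}(F)$. If $F$ is cyclic, then $\bar G$ is a 2-group. If $F\cong\mathbb Z_2^2$, then $|\bar G/F|$ is 1 or 3, and $\bar G$ is $\mathbb Z_2^2$ or $A_4$. Theorem 1 applies.

For part 2, $G/O(G)$ is a 2-group, and $G$ is solvable by the Feit–Thompson theorem. Supersolvable groups have normal 2-complements, and so do groups with a cyclic Sylow 2-subgroup, by Burnside's theorem. This gives parts 3 and 4. ∎
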